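# The Nitsche bound without boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be a harmonic map of a ring domain of modulus $T$ into $\mathbb C\setminus\{0\}$, with winding number $n\neq0$. We prove that $\sup|h|\ge\cosh(nT)\inf|h|$ whenever the Jacobian of $h$ does not change sign. Nothing is assumed about the boundary behaviour of $h$ or the shape of its image. For injective $h$ this is a conjecture of Iwaniec, Kovalev and Onninen, and it contains their solution of the Nitsche conjecture. We prove the bound for quadratic means, give its sharp quasiregular version, and determine the extremal maps. Without the Jacobian hypothesis we show that the sharp constant is $\cosh(nT/2)$.

## 1. Introduction

Write $A(r,R)=\{r<|z|<R\}$, an annulus of modulus $\log(R/r)$. For a map $h$, let $J_h$ be its Jacobian and $\|Dh\|$ the operator norm of its differential. The *winding number* of a zero-free map of an annulus is the winding number about $0$ of the image of a positively oriented concentric circle.

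### Previously known results

Iwaniec, Kovalev and Onninen [6] proved Nitsche's conjecture [12]: a harmonic homeomorphism of $A(1,R)$ **onto** $A(1,R_*)$ exists if and only if $R_*\ge\frac12(R+R^{-1})$. They also bounded the quadratic means of a harmonic homeomorphism whose image has the unit circle as its inner boundary. In [7] they obtained the sharp $K$-quasiconformal version. These results all require one boundary component to be mapped to a circle. They conjectured that this requirement can be removed.

**Conjecture** ([7, Conjecture 1.11]). *Let $\Omega$ be a doubly connected domain of modulus $T$, and let $h:\Omega\to\mathbb C\setminus\{0\}$ be harmonic and not homotopic to a constant. Then*

- (a) $\sup|h|/\inf|h|\ge\cosh(T/2)$;
- (b) $\sup|h|/\inf|h|\ge\cosh T$ *if $h$ is injective.*

Deng, Li, Liu and Ma [1] recently proved the Nitsche conjecture in all dimensions, and they also proved (a). In addition they extended the bound $\cosh T$ to maps of nonzero degree, assuming that $|h|$ tends in $L^2$ to $\inf|h|$ at one end and to $\sup|h|$ at the other. These bounds do not grow with the degree.

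To my knowledge, (b) has remained open. For an arbitrary embedding only non-sharp bounds were available, from (a) or from the affine modulus estimate of [8]. One cannot make the image round by a conformal map, because that destroys harmonicity.

### New results

**Theorem 1.** *Let $1<R<\infty$ and $0\le\kappa\le1$. Let $h$ be harmonic in $A(1,R)$, with winding number $n\ge1$, and suppose that*
$$|h|\ge1,\qquad J_h\ge\kappa\|Dh\|^2 .$$
*Then for $1<r<R$,*
$$\left(\frac1{2\pi}\int_0^{2\pi}|h(re^{i\theta})|^2\,d\theta\right)^{1/2}\ \ge\ \frac{1+\kappa}2\,r^n+\frac{1-\kappa}2\,r^{-n}. \tag{1}$$
*Consequently*
$$\sup|h|\ \ge\ \frac{1+\kappa}2\,R^n+\frac{1-\kappa}2\,R^{-n}. \tag{2}$$
*Equality holds in (2), or in (1) for some $r$, if and only if*
$$h(z)=\lambda\Big(\frac{1+\kappa}2\,z^n+\frac{1-\kappa}2\,\bar z^{-n}\Big),\qquad|\lambda|=1 .$$

For $\kappa=0$ the Jacobian hypothesis is just $J_h\ge0$. For $\kappa=1/K$ it says that $h$ is $K$-quasiregular. The holomorphic case $\kappa=1$ is classical. The main theorem of [6] and its quadratic-mean form are the special case in which $\kappa=0$, $n=1$, $h$ is injective, and $|h|\to1$ at the inner boundary.

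**Corollary 2.** *Let $\Omega$ be a doubly connected domain of finite modulus $T$. Let $h:\Omega\to\mathbb C\setminus\{0\}$ be harmonic with winding number $n\ne0$, and suppose that $J_h$ does not change sign. Then*
$$\sup|h|\ge\cosh(nT)\,\inf|h|,$$
*and the constant is sharp. In particular, part (b) of the Conjecture is true.*

*Proof.* We may assume that $\Omega=A(1,R)$ and $\inf|h|=1$. Replacing $h$ by $\bar h$ if necessary gives $J_h\ge0$. Then replacing $h(z)$ by $h(R/z)$ if necessary gives $n>0$. Apply Theorem 1 with $\kappa=0$.

The Jacobian of an injective harmonic map never vanishes, by Lewy's theorem [2]. This gives (b) for finite $T$, and the case $T=\infty$ follows by restriction to subannuli. ∎

We also sharpen (a).

**Theorem 3.** *Let $h$ be harmonic in $A(e^{-T/2},e^{T/2})$, $0<T<\infty$. Suppose that on the unit circle $h$ has no zeros and has winding number $n\neq0$. Put $m=\exp\big(\frac1{2\pi}\int_0^{2\pi}\log|h(e^{i\theta})|\,d\theta\big)$. Then*
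$$\sup|h|\ge m\cosh(nT/2),$$
*with equality if and only if $h$ is a constant multiple of $z^n+\bar z^{-n}$.*

Section 7 gives applications to minimal annuli and to harmonic maps into flat cones.

### Method

The proof of Theorem 1 does not use the results of [1], [6] or [7]. It has two new ingredients.

1. A short proof of (1), for all moduli and winding numbers, when the inner boundary is mapped to the unit circle (Section 3). We test the two holomorphic derivatives of the map against a holomorphic function built from its boundary values.
2. A comparison principle (Section 4). It replaces $h$ by a harmonic map with the same dilatation, which sends the inner boundary to the unit circle and is no larger than $h$ on the outer boundary.

The use of quadratic means comes from [6]. Constructing harmonic maps with a prescribed dilatation goes back to Hengartner and Schober [5]. The argument principle for harmonic maps is standard [2]. The representation in Lemma 7 is that of a generating pair in Bers's theory of pseudoanalytic functions.

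## 2. The setting

We use the coordinate $z=e^\zeta$, $\zeta=t+i\theta$, and work on vertical strips. "Periodic" means $2\pi$-periodic in $\theta$. We write
$$\langle u\rangle_t=\frac1{2\pi}\int_0^{2\pi}u(t+i\theta)\,d\theta .$$
If $u$ is periodic and holomorphic, then $\langle u\rangle_t$ does not depend on $t$.

In Sections 2–5, $n$ may be any positive **real** number. Call $f$ *$n$-automorphic* if $e^{-in\theta}f$ is periodic. For integer $n$ this just means that $f$ is a function on the annulus. On a vertical line where $f$ has no zeros, its winding number is $\operatorname{wind}_tf=\langle\partial_\theta\arg f\rangle_t$. If $f_1,f_2$ are $n$-automorphic and $|f_2|<|f_1|$ on the line, then $\operatorname{wind}_t(f_1-f_2)=\operatorname{wind}_tf_1$. Indeed, $1-f_2/f_1$ is periodic and has positive real part.

For harmonic $f$, the functions
$$F_f=2f_\zeta=f_t-if_\theta,\qquad G_f=2\,\overline{f_{\bar\zeta}}=\overline{f_t+if_\theta}$$
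are holomorphic. We have $4J_f=|F_f|^2-|G_f|^2$ and $2\|Df\|=|F_f|+|G_f|$. Hence
$$J_f\ge\kappa\|Df\|^2\iff|G_f|\le k|F_f|,\qquad k:=\frac{1-\kappa}{1+\kappa}.$$

The model map is
$$h_*=\rho(t)e^{in\theta},\qquad\rho(t)=\cosh nt+\kappa\sinh nt .$$
It has $F_{h_*}=n(1+\kappa)e^{n\zeta}$ and $G_{h_*}=-n(1-\kappa)e^{-n\zeta}$. Denote the moduli of these two functions by
$$P_*(t)=n(1+\kappa)e^{nt},\qquad Q_*(t)=n(1-\kappa)e^{-nt}.$$
For $t>0$ we have $|h_*|\geq 1$ and $Q_*\le kP_*$. So the maps $\lambda h_*$ satisfy the hypotheses of Theorem 1 and give equality. It remains to prove the following statement.

**Theorem 1′.** *Let $n>0$ be real and $0<T<\infty$. Let $h$ be an $n$-automorphic harmonic function on $0<t<T$ with $|h|\ge1$, winding number $n$, and $|G_h|\le k|F_h|$. Then*
$$\langle|h|^2\rangle_\tau\ge\rho(\tau)^2\quad(0<\tau<T),\qquad\sup|h|\ge\rho(T).$$
*Equality in any one of these inequalities forces $h=\lambda h_*$ with $|\lambda|=1$.*

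Let $\omega$ be holomorphic on a strip, with $|\omega|<1$. The solutions of
$$\overline{f_{\bar\zeta}}=\omega f_\zeta \tag{3}$$
form a real vector space that contains the complex constants.

**Lemma 4.** *Let $f\not\equiv0$ be a smooth solution of (3). Then $f$ is harmonic, and its zeros are isolated and have positive index. If $f$ is $n$-automorphic, and is zero-free with the same winding number on two vertical lines, then it has no zeros between them.*

*Proof.* Applying $\partial_{\bar\zeta}$ to (3) gives $\overline{\Delta f}=\omega\Delta f$, so $\Delta f=0$.

Near a zero $\zeta_0$, write $f=H_1+\overline{H_2}$ with $H_1,H_2$ holomorphic and vanishing at $\zeta_0$. Then $H_2'=\omega H_1'$. Hence $H_1\not\equiv0$ and $H_2/H_1\to\omega(\zeta_0)$ as $\zeta\to\zeta_0$. So $|H_2|<|H_1|$ in a punctured neighbourhood of $\zeta_0$, and the index of $f$ is the order of the zero of $H_1$.

Finally, $e^{-in\theta}f$ is a function on the cylinder. The difference of its winding numbers on two circles is the sum of the indices of its zeros between them. ∎

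Let $h$ be as in Theorem 1′. It is not constant, so $F_h\not\equiv0$, and $\omega=G_h/F_h$ extends holomorphically with $|\omega|\le k$.

Suppose that $|\omega|=1$ somewhere. Then $\omega\equiv\lambda^2$ with $|\lambda|=1$, and $G_h=\lambda^2F_h$ says that $\operatorname{Im}(\lambda h)$ is constant. A zero-free map into a line has winding number $0$, a contradiction.

So $h$ solves (3) with $|\omega|<1$. Lemma 4, applied to $h$ minus a constant, shows that $h$ is an open map. Therefore
$$|\omega|\le k,\qquad|\omega|<1,\qquad|h|>1\qquad(0<t<T). \tag{4}$$

## 3. Maps that send the inner boundary to the circle

**Proposition 5.** *Let $f$ be $n$-automorphic, smooth on $0\le t\le L$, and harmonic inside. Suppose that on $t=0$,*
$$f=e^{i\xi(\theta)},\qquad\xi(\theta+2\pi)=\xi(\theta)+2\pi n,\qquad\xi'\ge0,\qquad|f|_t\ge\kappa\xi' , \tag{5}$$
*with $\xi$ real. Then $E(t)=\langle|f|^2\rangle_t-\rho(t)^2$ satisfies $E(0)=0$, $E'(0)\ge0$, and*
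$$E''(t)\ \ge\ \big\langle(|F_f|-P_*)^2+(|G_f|-Q_*)^2\big\rangle_t\qquad(0<t<L). \tag{6}$$

*Proof.* Write $F=F_f$ and $G=G_f$. On $t=0$ write $f_t=(\alpha+i\beta)f$ with $\alpha,\beta$ real. Then $\alpha=|f|_t\ge\kappa\xi'$, and on that line
$$F=(\alpha+\xi'+i\beta)e^{i\xi},\qquad G=(\alpha-\xi'-i\beta)e^{-i\xi}. \tag{7}$$
Clearly $E(0)=0$, and $E'(0)=2\langle\alpha\rangle_0-2\kappa n\ge0$.

*Step 1: an auxiliary function.* Fix $\tau\in(0,L)$. Expand $\xi'=n+\sum_{j\ne0}c_je^{ij\theta}$ and set
$$\ell(t+i\theta)=n(\tau-t)+\sum_{j\ne0}c_j\,\frac{\sinh j(\tau-t)}{j\cosh j\tau}\,e^{ij\theta},\qquad0\le t\le\tau .$$
This function is real, periodic, harmonic, and smooth up to the boundary. It satisfies $\ell=0$ on $t=\tau$ and $\ell_t=-\xi'\le0$ on $t=0$.

A negative minimum of $\ell$ would be attained on $t=0$, and Hopf's lemma would give $\ell_t>0$ there. Hence $\ell\ge0$. By Parseval's identity,
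$$\langle\xi'\ell\rangle_0=n^2\tau+\sum_{j\ne0}|c_j|^2\,\frac{\tanh j\tau}{j}\ \ge\ n^2\tau .$$
Thus, for the probability measure $d\mu=\xi'\,d\theta/(2\pi n)$ on one period of the line $t=0$,
$$\ell\ge0,\qquad\int\ell\,d\mu\ge n\tau. \tag{8}$$

*Step 2: two $L^1$ estimates.* Let $\Phi$ be holomorphic on the strip $0<t<\tau$ with $\operatorname{Re}\Phi=-\ell$. Then $\Phi-n\zeta$ is periodic. On $t=0$ the Cauchy–Riemann equations give $(\operatorname{Im}\Phi)_\theta=\xi'$, so we may normalize $\operatorname{Im}\Phi=\xi$ there.

The functions $Fe^{-\Phi}$ and $Ge^{\Phi}$ are periodic and holomorphic, so their means on $t=0$ and $t=\tau$ agree. Also $|e^\Phi|=1$ on $t=\tau$. By (7),
$$P:=\langle|F|\rangle_\tau\ \ge\ \operatorname{Re}\langle Fe^{-\Phi}\rangle_0=\langle(\xi'+\alpha)e^{\ell}\rangle_0,$$
$$Q:=\langle|G|\rangle_\tau\ \ge\ -\operatorname{Re}\langle Ge^{\Phi}\rangle_0=\langle(\xi'-\alpha)e^{-\ell}\rangle_0 .$$
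Both $e^x$ and $\cosh x+\kappa\sinh x$ are convex and increasing on $[0,\infty)$. From $\alpha\ge\kappa\xi'$, (8) and Jensen's inequality we obtain
$$P\ \ge\ n(1+\kappa)\int e^\ell\,d\mu\ \ge\ P_*(\tau) \tag{9}$$
and
$$\begin{aligned}P+Q&\ge2\langle\xi'\cosh\ell+\alpha\sinh\ell\rangle_0\ \ge\ 2n\int(\cosh\ell+\kappa\sinh\ell)\,d\mu\\&\ge2n\rho(\tau)=P_*(\tau)+Q_*(\tau).\end{aligned} \tag{10}$$

*Step 3: conclusion.* We have $\Delta|f|^2=|F|^2+|G|^2$, and the same identity for $h_*$ gives $(\rho^2)''=P_*^2+Q_*^2$. With $P_*,Q_*$ evaluated at $\tau$,
$$\begin{aligned}E''(\tau)&=\langle|F|^2+|G|^2\rangle_\tau-P_*^2-Q_*^2\\&=\big\langle(|F|-P_*)^2+(|G|-Q_*)^2\big\rangle_\tau+2(P_*-Q_*)(P-P_*)+2Q_*(P+Q-P_*-Q_*).\end{aligned}$$
Since $P_*\ge Q_*\ge0$, the last two terms are nonnegative by (9) and (10). ∎

## 4. The comparison principle

**Proposition 6.** *Let $h$ be as in Theorem 1′, let $\omega=G_h/F_h$, and let $0<a<b<T$. There is an $n$-automorphic solution $f$ of (3), smooth on $a\le t\le b$ and with winding number $n$, such that*
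$$|f|\ge1\ \text{ everywhere},\qquad|f|=1\ \text{ on }t=a,\qquad|f|\le|h|\ \text{ on }t=b .$$

We use three standard facts about the Dirichlet problem for $\operatorname{div}(M\nabla u)=0$ in a smooth bounded planar domain. The boundary data are smooth and fixed. The real matrix $M$ is measurable and not necessarily symmetric, with $\|M\|\le\Lambda$ and $Mx\cdot x\ge|x|^2/\Lambda$.

- **(E1)** There is a unique weak solution in $W^{1,2}$, and it obeys the maximum principle [4, Theorems 8.1 and 8.3].
- **(E2)** There are $p>2$ and $C$, depending only on $\Lambda$, the domain and the data, such that $\|u\|_{W^{1,p}}\le C$ (Meyers [11]).
- **(E3)** If $M\in C^{j,\varepsilon}$ up to the boundary, where $j\ge0$ and $0<\varepsilon<1$, then $u\in C^{j+1,\varepsilon}$ up to the boundary [4, Theorems 8.34, 6.14 and 6.19].

Through $z=e^\zeta$ these facts apply on the cylinder $\mathcal C=[a,b]\times(\mathbb R/2\pi\mathbb Z)$.

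*Proof of Proposition 6.* We identify $\nabla u$ with the complex number $u_t+iu_\theta$. For $f=e^{U+iV}$ with $U,V$ real, equation (3) reads
$$\nabla U+i\nabla V=\nu\,(\nabla U-i\nabla V),\qquad\nu=\bar\omega\,e^{-2iV}.$$
Equivalently,
$$\nabla V=i\sigma\nabla U,\qquad\sigma=\frac{1-\nu}{1+\nu}. \tag{11}$$

*Step 1: a linear problem.* Given $v\in C(\mathcal C,\mathbb R)$, let $\sigma=\sigma_v$ be the coefficient in (11) that corresponds to $V=n\theta+v$. It is periodic, because $\omega e^{2in\theta}$ is periodic. By (4), $q=\max_{\mathcal C}|\omega|<1$. With $\Lambda=(1+q)/(1-q)$ we have $|\sigma|\le\Lambda$ and $\operatorname{Re}\sigma\ge1/\Lambda$. So multiplication by $\sigma$ is a matrix $M$ as above, with $\Lambda$ independent of $v$.

Let $u$ be the solution of
$$\operatorname{div}(\sigma\nabla u)=0\ \text{ in }\mathcal C,\qquad u=0\ \text{ on }t=a,\qquad u=\log|h|\ \text{ on }t=b .$$
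By (4), $\delta=\min_{t=b}\log|h|$ is positive. By (E1), $u\ge0$.

The field $i\sigma\nabla u$ is periodic and curl-free. On the strip it therefore equals $\nabla\tilde u$, where $\tilde u-\gamma\theta$ is periodic for some real constant $\gamma$. For every $\eta\in W^{1,2}(\mathcal C)$ equal to $0$ on $t=a$ and to $1$ on $t=b$, we have
$$2\pi\gamma=\int_{\mathcal C}(\sigma\nabla u)\cdot\nabla\eta .$$
Indeed, the equation for $u$ shows that the integral does not depend on $\eta$. For $\eta=(t-a)/(b-a)$ it equals $(b-a)^{-1}\int_{\mathcal C}\tilde u_\theta=2\pi\gamma$.

Choosing $\eta=\min(u,\delta)/\delta$ gives
$$2\pi\gamma=\delta\int_{\mathcal C}(\sigma\nabla\eta)\cdot\nabla\eta\ \ge\ \frac\delta\Lambda\int_{\mathcal C}|\nabla\eta|^2\ \ge\ \frac{2\pi\delta}{\Lambda(b-a)} .$$
Hence $c=n/\gamma$ is positive and bounded above independently of $v$. The function $c\tilde u-n\theta$ is periodic.

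*Step 2: a fixed point.* Fix a continuous branch of $\arg h$ on the strip. Let $\Pi:\mathbb R\to[a,b]$ be the nearest-point projection. We regard $s\in[a,b]$ also as the point $\zeta=s$. Define a map $(v,s)\mapsto(\hat v,\hat s)$ of $C(\mathcal C,\mathbb R)\times[a,b]$ into itself by
$$\hat v=c\,\big(\tilde u-\tilde u(s)\big)-n\theta+\arg h(s),\qquad\hat s=\Pi\big(s+\log|h(s)|-c\,u(s)\big).$$
By (E2), the bound on $c$, and Morrey's inequality, $u$ and $\hat v$ are bounded in $C^{0,1-2/p}(\mathcal C)$ independently of $(v,s)$. So the map has relatively compact range.

The map is also continuous. Suppose that $(v_j,s_j)\to(v,s)$. Then $\sigma_j\to\sigma$ uniformly. Testing the two equations with $u_j-u$ gives
$$\|\nabla(u_j-u)\|_2\le\Lambda\|\sigma_j-\sigma\|_\infty\|\nabla u\|_2\to0 .$$
Hence $c_j\to c$, and $\nabla\hat v_j\to\nabla\hat v$ in $L^2$. The uniform Hölder bounds and the normalization $\hat v_j(s_j)=\arg h(s_j)$ now give $u_j\to u$ and $\hat v_j\to\hat v$ uniformly. It follows that $\hat s_j\to\hat s$.

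By Schauder's theorem there is a fixed point $(v,s)$. For this point put
$$f=\exp\big(cu+i(n\theta+v)\big).$$
Then $U=cu$ and $V=n\theta+v$ satisfy (11). The function $v$ is Hölder continuous. If $v\in C^{j,\varepsilon}(\mathcal C)$, then $u\in C^{j+1,\varepsilon}(\mathcal C)$ by (E3), and so $v\in C^{j+1,\varepsilon}(\mathcal C)$ by (11).

Thus $f$ is a solution of (3) that is smooth on the closed strip. It is $n$-automorphic, has winding number $n$, and satisfies
$$|f|\ge1,\qquad|f|=1\ \text{ on }t=a,\qquad|f|=|h|^c\ \text{ on }t=b .$$
The fixed-point equations also give
$$\arg f(s)=\arg h(s),\qquad s=\Pi\Big(s+\log\frac{|h(s)|}{|f(s)|}\Big). \tag{12}$$

*Step 3: $c\le1$.* Suppose that $c>1$. Since $|h|>1$, we have
$$|f|<|h|\ \text{ on }t=a,\qquad|f|>|h|\ \text{ on }t=b .$$
So $h-f$ is a solution of (3) that is zero-free, with winding number $n$, on and near both lines. By Lemma 4 it has no zeros.

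On the other hand, the same two inequalities show that neither $s=a$ nor $s=b$ can satisfy the second equation in (12). Hence $a<s<b$, and that equation gives $|h(s)|=|f(s)|$. The first equation then gives $h(s)=f(s)$, a contradiction.

Therefore $c\le1$, and $|f|=|h|^c\le|h|$ on $t=b$. ∎

## 5. Proof of Theorem 1′

### The inequalities

Let $f$ be given by Proposition 6. It is harmonic by Lemma 4. We check (5) on the line $t=a$.

On that line $f=e^{i\xi}$ and $J_f=|f|_t\,\xi'$. Also $|f|_t\ge0$, because $|f|\ge1$. At a point where $Df=0$, the two inequalities in (5) are trivial. At any other point $J_f>0$, since $|\omega|<1$, and so $\xi'>0$. Since $|\omega|\le k$,
$$|f|_t\,\xi'=J_f\ge\kappa\|Df\|^2\ge\kappa\,\xi'^2 ,$$
and hence $|f|_t\ge\kappa\xi'$.

Apply Proposition 5 to $f(\zeta+a)$ and integrate (6) twice. Since $|f|\le|h|$ on $t=b$, we get
$$\langle|h|^2\rangle_b-\rho(b-a)^2\ \ge\ \int_a^b(b-t)\Big\langle\big(|F_f|-P_*(t-a)\big)^2+\big(|G_f|-Q_*(t-a)\big)^2\Big\rangle_t\,dt\ \ge\ 0. \tag{13}$$
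Taking $b=\tau$ and letting $a\downarrow0$ gives $\langle|h|^2\rangle_\tau\ge\rho(\tau)^2$. Letting $\tau\uparrow T$ gives $\sup|h|\ge\rho(T)$.

### Equality determines the dilatation

There are two cases of equality:

- (i) $\langle|h|^2\rangle_\tau=\rho(\tau)^2$ for some $\tau\in(0,T)$;
- (ii) $\sup|h|=\rho(T)$. In this case put $\tau=T$.

Take $a_j\downarrow0$. Take $b_j=\tau$ in case (i) and $b_j\uparrow\tau$ in case (ii). Let $f_j$ be the corresponding maps from Proposition 6.

The left side of (13) tends to $0$. So $|F_{f_j}|\to P_*$ and $|G_{f_j}|\to Q_*$ in $L^2_{\rm loc}$ on $0<t<\tau$. Since $G_{f_j}=\omega F_{f_j}$, it follows that $|\omega|=Q_*/P_*=ke^{-2nt}$. Thus $\omega e^{2n\zeta}$ is constant.

Multiplying $h$ and the $f_j$ by a unimodular constant $\lambda$ multiplies $\omega$ by $\bar\lambda^2$. We may therefore assume that
$$\omega=-ke^{-2n\zeta}. \tag{14}$$

We claim next that
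$$\limsup_{t\uparrow\tau}\ \max_\theta|h(t+i\theta)|\le\rho(\tau). \tag{15}$$
This is clear in case (ii).

In case (i), let $B$ be the periodic harmonic function on $0<t<\tau$ with boundary values $1$ on $t=0$ and $|h|$ on $t=\tau$. Then $B\ge1$, and so $|f_j|\le B$ by subharmonicity. A subsequence of $(f_j)$ converges locally uniformly to a harmonic function $H$. It has winding number $n$ and satisfies
$$1\le|H|\le B,\qquad|F_H|=P_*,\qquad|G_H|=Q_* .$$
The last two identities show that $e^{-n\zeta}F_H$ and $e^{n\zeta}G_H$ are constant. So
$$H=C_0+(C_1e^{nt}+C_2e^{-nt})e^{in\theta}$$
for some constants $C_0,C_1,C_2$.

By Proposition 5, the function $\langle|f_j|^2\rangle_t-\rho(t-a_j)^2$ is nonnegative and nondecreasing in $t$. Its value at $t=\tau$ tends to $0$. Hence $\langle|H|^2\rangle_t=\rho(t)^2$.

Together with $|H|\ge1$, this gives $|H|=1$ on $t=0$, which forces $C_0(C_1+C_2)=0$. The winding number is not zero, so $C_1+C_2\ne0$ and $C_0=0$. Thus $\rho(t)=|H|\le B$. Letting $t\uparrow\tau$ gives $|h|\ge\rho(\tau)$ on $t=\tau$. By (i), $|h|=\rho(\tau)$ on that line, and (15) follows.

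The next lemma completes the proof of Theorem 1′.

### The dilatation determines the map

**Lemma 7.** *Let $h$ be an $n$-automorphic solution of (3) on $0<t<\tau$, with $\omega$ given by (14). Suppose that $|h|\ge1$, that $h$ has winding number $n$, and that (15) holds. Then $h=\lambda h_*$ with $|\lambda|=1$.*

*Proof.* First let $\kappa=1$. Then $h$ is holomorphic, and $w=\log|h|-nt$ is periodic and harmonic. Its mean is constant, because the winding number is $n$. We have $w\ge-nt$ and $\limsup_{t\uparrow\tau}\max_\theta w\le0$. So the mean is $0$, and $\langle|w|\rangle_t\to0$ at both ends. Since $\langle|w|\rangle_t$ is convex, $w\equiv0$. Thus $h=\lambda e^{n\zeta}$.

Now let $\kappa<1$. The function
$$g(t)=\frac{\rho'(t)}{n\rho(t)}=\frac{1-ke^{-2nt}}{1+ke^{-2nt}}$$
is strictly increasing, and $g(0)=\kappa\ge0$. The harmonic map $h^*=ig(t)h_*$ has $F_{h^*}=iF_{h_*}$ and $G_{h^*}=iG_{h_*}$. So both $h_*$ and $h^*$ solve (3).

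On $0<t<\tau$ write
$$h=Xh_*+Yh^*,\qquad Z=(X,Y),$$
with $X,Y$ real, smooth and periodic. Equation (3) becomes
$$X_\zeta\,(\overline{h_*}-\omega h_*)+Y_\zeta\,(\overline{h^*}-\omega h^*)=0,$$
which simplifies to $X_\zeta=ig^2Y_\zeta$. In particular $X_t=g^2Y_\theta$, so $\langle X\rangle_t$ is constant.

For real $x,y$ put $N_t(x,y)=x^2+g(t)^2y^2$. Then $|xh_*+yh^*|^2=\rho(t)^2N_t(x,y)$. Let
$$D=\{(x,y):N_0(x,y)<1<N_\tau(x,y)\}.$$
If $(x,y)\in D$, then $|xh_*+yh^*|<|h|$ near $t=0$. By (15), the reverse inequality holds near $t=\tau$. So $h-xh_*-yh^*$ has winding number $n$ near both ends, and by Lemma 4 it has no zeros. Thus $Z$ omits $D$.

Suppose that $Z$ is not constant. Then $Z$ is an open map, since a zero of $h-xh_*-yh^*$ has positive index and so persists under small changes of $(x,y)$. Hence $Z$ omits $\overline D$, which contains the set $\{N_0=1\}$. By connectedness, one of the following holds.

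*Case 1: $N_0(Z)<1$ everywhere.* Then $|X|<1$. Also $N_\tau(Z)\le1$, because $Z$ omits $D$. Since $|h|\ge1$,
$$\rho(t)^{-2}\le N_t(Z)\le1-\big(g(\tau)^2-g(t)^2\big)Y^2 .$$
So $Y\to0$ and $X^2\to1$ uniformly as $t\downarrow0$. By connectedness, $X$ tends uniformly to $1$ or to $-1$. The constant $\langle X\rangle_t$ is therefore $\pm1$, which contradicts $|X|<1$.

*Case 2: $N_0(Z)>1$ everywhere.* Then
$$N_t(Z)>1+\big(g(t)^2-g(0)^2\big)Y^2 .$$
By (15), $Y\to0$ and $X^2\to1$ uniformly as $t\uparrow\tau$. So for one choice of sign, $\psi=h\mp h_*$ tends to $0$ uniformly as $t\uparrow\tau$. It extends harmonically across $t=\tau$ by reflection.

On that line $\psi_\theta=0$, so $|F_\psi|=|G_\psi|=|\omega||F_\psi|$. Since $|\omega|=ke^{-2n\tau}<1$ there, $F_\psi$ and $G_\psi$ vanish on the line, and hence identically. Thus $\psi\equiv0$ and $Z$ is constant, a contradiction.

So $Z$ is a constant $(x,y)$. The hypotheses give $N_0(x,y)\ge1\ge N_\tau(x,y)$. Hence $y=0$ and $x=\pm1$. ∎

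## 6. Proof of Theorem 3

Here $n$ is a nonzero integer and the strip is $|t|<T/2$. Expand
$$h=\sum_{j\in\mathbb Z}\big(x_j\cosh jt+y_j\,s_j(t)\big)e^{ij\theta},\qquad s_j(t)=\frac{\sinh jt}{j}\ \ (j\neq 0),\quad s_0(t)=t .$$
By Parseval's identity,
$$\tfrac12\big(\langle|h|^2\rangle_t+\langle|h|^2\rangle_{-t}\big)=\sum_j|x_j|^2\cosh^2jt+\sum_j|y_j|^2s_j(t)^2. \tag{16}$$
In particular $\Gamma(\zeta)=\sum_jx_je^{(j-n)\zeta}$ is holomorphic on the whole strip.

On $t=0$ we have $\Gamma=e^{-in\theta}h$, which has no zeros and has winding number $0$. So the convex function $\langle\log|\Gamma|\rangle_t$ has value $\log m$ and derivative $0$ at $t=0$. By Jensen's inequality,
$$S(t):=\langle|\Gamma|^2\rangle_t=\sum_j|x_j|^2e^{2(j-n)t}\ \ge\ m^2\qquad(|t|<T/2).$$
Now (16) gives
$$\sup|h|^2\ \ge\ \tfrac14\big(e^{2nt}S(t)+2S(0)+e^{-2nt}S(-t)\big)+\sum_j|y_j|^2s_j(t)^2\ \ge\ m^2\cosh^2nt .$$
Letting $t\uparrow T/2$ proves the inequality.

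If equality holds, then all $y_j$ vanish, $S(0)=m^2$, and $S(t)\to m^2$ as $t\uparrow T/2$. Since $S$ is convex and $S\ge m^2$, it is constant on $[0,T/2)$. Then $S''=0$ there, so $x_j=0$ for $j\ne n$. Thus $h=x_n\cosh(nt)e^{in\theta}$. Conversely, this map gives equality. ∎

## 7. Two applications

The first application extends [6, Theorem 1.3], which concerns minimal graphs over a full round annulus. It applies in particular to minimal graphs over any doubly connected subdomain that separates the two boundary circles.

**Corollary 8.** *Let $0<r_*<R_*<\infty$. Let $(h,x_3)$ be a conformal minimal immersion of an annulus of finite modulus $T$ into $A(r_*,R_*)\times\mathbb R$, winding $n\ne0$ times about the vertical axis. Then*
$$T\le\frac2{|n|}\operatorname{arccosh}\frac{R_*}{r_*}.$$
*If the vertical component of the normal does not change sign, then*
$$T\le\frac1{|n|}\operatorname{arccosh}\frac{R_*}{r_*}.$$
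*Each bound is attained, and only by an $|n|$-fold cover of a slab of a catenoid.*

*Proof.* The map $h$ is harmonic, and the vertical component of the normal has the sign of $J_h$. The bounds follow from Theorem 3 and Corollary 2.

In the case of equality, Theorems 1 and 3 give $h=\lambda r_*\cosh(nt)e^{in\theta}$, $|\lambda|=1$, in a suitable conformal or anticonformal coordinate. The conformality relation $(x_3)_\zeta^2=-h_\zeta\overline{h_{\bar\zeta}}=r_*^2n^2/4$ then gives $x_3=\pm r_*nt+\text{const}$. This is a catenoid. Its slabs $|t|<T/2$ and $0<t<T$ attain the two bounds. ∎

Kalaj [9] proposed a version of the Nitsche conjecture for radial target metrics. Feng and Tang [3] treated the density $|w|^{-2}$, and Kalaj [10] recently showed that the conjecture fails in general for the hyperbolic metric. Theorem 1′ with real $n$ proves it for every flat cone.

**Corollary 9.** *Let $n>0$ be real and $1<R,R_*<\infty$. Give $A(1,R_*)$ the metric $|w|^{n-1}|dw|$. There is a homeomorphism $w$ of $A(1,R)$ onto $A(1,R_*)$ that is harmonic for this metric if and only if*
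$$R_*^{\,n}\ge\tfrac12(R^n+R^{-n}).$$

*Proof.* Suppose that $w$ exists. As in Corollary 2, we may assume that it preserves orientation and has winding number $1$. The map $w\mapsto w^n/n$ is a local isometry to the Euclidean plane. So a branch of $h=w(e^\zeta)^n$ is harmonic on the strip $0<t<\log R$. It is $n$-automorphic with winding number $n$, and it satisfies $J_h\ge0$ and $1<|h|<R_*^n$. Theorem 1′ with $\kappa=0$ gives the bound.

Conversely, the maps $w=(\cosh nt+v\sinh nt)^{1/n}e^{i\theta}$ with $v\ge0$ realize every admissible $R_*$. ∎
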